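\documentclass[11pt,english,a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\tilde\widetilde
\let\phi\varphi
\let\epsilon\varepsilon

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\E{{\mathbf E}}
\def\B{{\mathbf B}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\BB{{\mathcal B}}
\def\Zp{{\Z_p}}
\def\Qp{{\Q_p}}
\def\At{{\tilde{\mathbf A}}}
\def\Bt{{\tilde{\mathbf B}}}
\def\Et{{\tilde{\mathbf E}}}
\def\Gal{{\mathrm{Gal}}}
\def\GL{{\mathrm{GL}}}
\def\M{{\mathrm{M}}}
\def\ho{\mathbin{\widehat{\otimes}}}

\title{Overconvergent families of $(\varphi,\tau)$-modules from a single annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field and let $V$ be a family of representations of its absolute Galois group over a Banach algebra. By a theorem of Karnataki and Poyeton, $V$ gives rise to a family of overconvergent $(\phi,\tau)$-modules. We give a short proof of this theorem. It starts, as theirs does, from the cyclotomic theory of Berger and Colmez, and continues with a Taylor series, Hensel's lemma and a contraction on one closed annulus. It uses no computation of locally analytic vectors, no gluing and no slope theory. The radius of overconvergence that it gives depends only on a field over which $V$ is trivial modulo $12p$.
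\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Qp$, with absolute Galois group $\G_K$. Fontaine \cite{Fon90} describes the $p$-adic representations of $\G_K$ by étale $(\phi,\Gamma)$-modules, which are built from the cyclotomic extension of $K$. Their coefficients are Laurent series which need not converge anywhere. Cherbonnier and Colmez \cite{CC98} proved that one can always use overconvergent series instead, that is, bounded functions on an annulus of outer radius $1$. Berger and Colmez \cite{BC08} extended this to \emph{families of representations}: finite free modules over a commutative $\Qp$-Banach algebra $S$, on which $\G_K$ acts linearly and continuously.

Replacing the cyclotomic extension by a Kummer extension $K_\infty=K(\pi^{1/p^\infty})$ leads to the $(\phi,\tau)$-modules of Caruso \cite{Car13}. Since $K_\infty/K$ is not Galois, the cyclotomic proofs do not carry over. For a single representation, overconvergence was proved by Gao and Liu \cite{GL20} using crystalline lifts of torsion representations, and by Gao and Poyeton \cite{GP21} using locally analytic vectors and Kedlaya's slope filtrations. Du and Liu \cite{DL22} gave a prismatic extension, which builds on \cite{GL20}.

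For families the result is the main theorem of Karnataki and Poyeton \cite[Thm.~B]{KP21}, and theirs is the only proof that we know of. It starts from the module of Berger and Colmez, solves a differential equation on closed annuli, and identifies the coefficients of the solutions by the computation of locally analytic vectors in \cite{GP21}. The solutions are glued into a module over the Robba ring. This module is descended to the bounded Robba ring locally on $S$ by the results of Kedlaya and Liu \cite{KL10}, and the local models are glued following Hellmann \cite{Hel16}.

The purpose of this paper is to show that one annulus is enough, and that on this annulus the argument is elementary. Let $\nabla$ be the infinitesimal action of $\Gamma$ on the cyclotomic module, and let $t=\log[\epsilon]$. On a closed annulus, $t$ is a unit times an element of the Kummer theory. By density, there is then a small $z$ such that $t\exp(z)$ belongs to the Kummer theory. The operator $\sum_k z^k\nabla^k/k!$ is a ring homomorphism which sends $t$ to $t\exp(z)$, so by Hensel's lemma it sends the whole cyclotomic ring into a Kummer ring. Applying it to a cyclotomic basis gives the following statement. The rings are defined in \S\ref{sec:rings}. If $M/K$ is finite, we say that $V$ is \emph{$M$-small} if it is given with a basis in which $\G_M$ acts through $1+12p\M_d(\O_S)$. Every family is $M$-small for some $M$.

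\begin{theo}[Theorem A]
Let $M/K$ be finite. There are a finite Galois extension $N/K$ and arbitrarily large numbers $s$ with the following property. For every $M$-small family $V=S^d$ there is $X\in\M_d(S\ho\Bt^{[s;ps]})$, with $|X-1|_{[s;ps]}<1$, whose columns are fixed by $\Gal(\overline K/NK_\infty)$ in $(S\ho\Bt^{[s;ps]})\otimes_SV$, and such that $X^{-1}\phi(X)$ has entries in $S\ho\B_{\tau,N}^{[ps;ps]}$.
\end{theo}

The matrix $X^{-1}\phi(X)$ is a Laurent series close to $1$. A contraction removes its positive part, and what remains is automatically bounded. The Frobenius equation then forces the basis itself to be bounded, and finite Galois descent gives the theorem of Karnataki and Poyeton.

\begin{theo}[Theorem B]
Let $V$ be a family of representations of $\G_K$ of rank $d$ over $S$, and put
\[
D_{\tau,K}^{\dagger,s}(V)=\bigl((S\ho\B_\tau^{\dagger,s})\otimes_SV\bigr)^{\Gal(\overline K/K_\infty)}.
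\]
There is an $s_0$ such that, for all $s\geq s_0$, this is a family of $(\phi,\tau)$-modules and:
\begin{enumerate}
\item it is locally free of rank $d$ over $S\ho\B_{\tau,K}^{\dagger,s}$;
\item its extension of scalars to $S\ho\Bt^{\dagger,s}$ maps isomorphically onto $(S\ho\Bt^{\dagger,s})\otimes_SV$;
\item its formation commutes with every continuous base change $S\to S'$, and in particular with specialization at every maximal ideal of $S$.
\end{enumerate}
If $V$ is $M$-small, then $s_0$ can be chosen to depend only on $M$ and $K_\infty/K$.
\end{theo}

The last assertion is not in \cite{KP21}, where it is remarked that the method gives no control of $s_0$.

Apart from the basic properties of the rings of periods and finite Galois descent, the only result that we quote is the cyclotomic theorem of Berger and Colmez (theorem \ref{theo:BC}). Several ideas are borrowed, however. The use of a Taylor series to produce invariant vectors comes from \cite{BC16} and \cite[\S6]{Ber16}. It appears in the Kummer setting in \cite{GP21} and \cite[\S5]{KP21}, together with the approximation of a period $b=t/\lambda$ which goes back to T.~Liu. Proposition \ref{prop:minus} is a variant of Kedlaya's approximation lemma \cite[\S6.1]{Ked05}, used for families in \cite{KL10}. The successive approximation in proposition \ref{prop:bounded} is of the same kind as in \cite[\S5]{KL10}. Our contribution is lemma \ref{lemm:transfer}, which replaces the computation of locally analytic vectors, and the observation that the Frobenius matrix stays close to $1$ throughout, so that nothing has to be localized or glued.

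\subsection*{Organization of the paper}
Section \ref{sec:rings} introduces the rings of periods and proves two classical facts about $\phi-1$. Section \ref{sec:families} states the theorem of Berger and Colmez and extracts the operator $\nabla$ from it. Theorem A is proved in section \ref{sec:annulus}, and theorem B in section \ref{sec:bounded}.

\section{Kummer extensions and rings of periods}
\label{sec:rings}

\subsection{The two towers}
Let $k_K$ be the residue field of $K$, let $\pi$ be a uniformizer, and let $E(T)\in W(k_K)[T]$ be its Eisenstein polynomial. Choose compatible systems $\tilde\pi=(\pi_n)_{n\geq0}$ of $p^n$-th roots of $\pi$ and $\epsilon=(\epsilon_n)_{n\geq0}$ of primitive $p^n$-th roots of unity. Put $K_\infty=\bigcup_nK(\pi_n)$, $L=K_\infty(\mu_{p^\infty})$ and $G_\infty=\Gal(L/K)$, and let $\chi$ be the cyclotomic character. For finite extensions $M/\Qp$ and $N/K$, we write
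\[
H_M=\Gal(\overline K/M(\mu_{p^\infty})),\qquad \Gamma_M=\G_M/H_M,\qquad H_{\tau,N}=\Gal(\overline K/NK_\infty).
\]

\subsection{Perfect rings}
We refer to \cite[\S5]{Col08} and \cite[\S2.1]{GP21} for this subsection. Let $\Et$ be the tilt of $\mathbf C_p$, with valuation $v_\E$ and ring of integers $\Et^+$. Let $\At^+=W(\Et^+)$, $\At=W(\Et)$ and $\Bt=\At[1/p]$. Put $r_0=(p-1)/p$, and $|x|=p^{-r_0v_\E(x)}$ for $x\in\Et$. For $r>0$, the ring $\Bt^{\dagger,r}$ consists of the $x=\sum_{k\gg-\infty}p^k[x_k]$ such that $p^{-k}|x_k|^{1/r}\to0$. It carries the multiplicative norm
\[
|x|_r=\sup_k\,p^{-k}|x_k|^{1/r}.
\]
For this norm, $\At^{\dagger,r}=\At\cap\Bt^{\dagger,r}$ is complete, the Teichmüller map is continuous, and $\G_{\Qp}$ acts continuously by isometries. We have $|\phi(x)|_{pr}=|x|_r$.

Let $|\cdot|_\infty$ be the $p$-adic absolute value on $\Bt$. We view $\Bt^{\dagger,r}$ as a $\Qp$-Banach algebra for the norm $\|x\|_r=\max(|x|_r,|x|_\infty)$. For $s\geq r$, one checks term by term that
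\begin{equation}\label{eq:convex}
|x|_s\leq\|x\|_r\quad\text{on }\Bt^{\dagger,r},\qquad |x|_s\leq|x|_r^{r/s}\quad\text{on }\At^{\dagger,r}.
\end{equation}

If $I=[a;b]$ with $0<a\leq b<\infty$, then $\Bt^I$ is the completion of $\Bt^{\dagger,a}$ for $|\cdot|_I=\max(|\cdot|_a,|\cdot|_b)$. Frobenius is an isometric isomorphism $\Bt^I\to\Bt^{pI}$. There are thus two maps $\Bt^{[r;pr]}\to\Bt^{[pr;pr]}$, restriction and $\phi$. A formula involving both $x$ and $\phi(x)$ is always to be read in $\Bt^{[pr;pr]}$. The element $t=\log[\epsilon]$ lies in every $\Bt^I$, and satisfies $\phi(t)=pt$ and $g(t)=\chi(g)t$.

\subsection{Imperfect rings}
Let $\B_{\tau,K}$ and $\B_{\Qp}$ be the subfields of $\Bt$ obtained from $W(k_K)(\!([\tilde\pi])\!)$ and $\Zp(\!([\epsilon]-1)\!)$ by completing $p$-adically and inverting $p$. Let $\B_\tau$ and $\B$ be the $p$-adic closures of their maximal unramified extensions in $\Bt$, and put $\B_{\tau,N}=\B_\tau^{H_{\tau,N}}$ and $\B_M=\B^{H_M}$. All these fields are stable under $\phi$. By the theory of the field of norms \cite{Win83}, the two maximal unramified extensions have Galois groups $H_{\tau,K}$ and $H_{\Qp}$, and the residue field $\E_\tau$ of $\B_\tau$ is separably closed and dense in $\Et$.

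For any of these fields $C$, put $C^{\dagger,r}=C\cap\Bt^{\dagger,r}$, which is closed for $\|\cdot\|_r$, and $C^\dagger=\bigcup_rC^{\dagger,r}$. In the rest of this subsection, $(C,C_0)$ is $(\B_{\tau,N},\B_{\tau,K})$ or $(\B_M,\B_{\Qp})$. We use the usual description of these rings by Laurent series; see \cite[\S\S6--7]{Col08} for the cyclotomic case, and \cite[\S2.2 and \S4]{GP21} or \cite[\S\S2.2--2.3]{Ked05} for the Kummer case.

\begin{prop}\label{prop:laurent}
The ring $C^\dagger$ is a field, with the same residue field as $C$. There are a finite unramified extension $F'\subset C$ of $\Qp$ and a lift $\varpi\in C^\dagger$ of a uniformizer $\overline\varpi$ of this residue field such that, for $r\gg0$, the elements of $C^{\dagger,r}$ are the series $\sum_{i\in\Z}a_i\varpi^i$ with $a_i\in F'$ bounded and $|a_i||\overline\varpi|^{i/r}\to0$. Moreover, $|\sum_ia_i\varpi^i|_r=\sup_i|a_i||\overline\varpi|^{i/r}$. If $C=\B_{\Qp}$, one can take $F'=\Qp$ and $\varpi=[\epsilon]-1$.
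\end{prop}

\begin{lemm}\label{lemm:etale}
There is an $\alpha\in C^\dagger$, with minimal polynomial $f$ over $C_0$, such that for $r\gg0$ we have $C^{\dagger,r}=C_0^{\dagger,r}[\alpha]\simeq C_0^{\dagger,r}[T]/(f)$ and $f'(\alpha)\in(C^{\dagger,r})^\times$. The coordinates in the basis $(\alpha^i)$ are continuous for $\|\cdot\|_r$.
\end{lemm}
\begin{proof}
Let $\alpha\in C^\dagger$ lift a primitive element of the residue extension, so that $C=C_0(\alpha)$. Take $r$ such that $\alpha$ and $1/f'(\alpha)$ lie in $C^{\dagger,r}$. The Galois action preserves $\Bt^{\dagger,r}$ and its norm. Hence $f\in C_0^{\dagger,r}[T]$, and the trace is a continuous map $C^{\dagger,r}\to C_0^{\dagger,r}$. The basis dual to $(\alpha^i)$ for the trace form lies in $f'(\alpha)^{-1}C_0^{\dagger,r}[\alpha]\subset C^{\dagger,r}$, and the lemma follows.
\end{proof}

For $I=[a;b]$ and $m\geq0$, let $C^I_m$ be the closure of $\phi^{-m}(C^{\dagger,p^ma})$ in $\Bt^I$. This defines $\B^I_{\tau,N,m}$ and $\B^I_{M,m}$, and we omit $m$ when it is $0$. These rings increase with $C$ and $m$, and $\phi^m(C_m^I)=C^{p^mI}$. Both restriction and $\phi$ send $C_m^{[r;pr]}$ to $C_m^{[pr;pr]}$. If $p^ma$ is large, then by proposition \ref{prop:laurent} the powers $\phi^{-m}(\varpi)^i$, $i\in\Z$, form an orthogonal basis of the $F'$-Banach space $C^I_m$.

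\subsection{Two lemmas on the Frobenius}
Both statements are well known. We include their short proofs.

\begin{lemm}\label{lemm:AS}
For every $y\in\B_\tau^{\dagger,ps}$ there is an $x\in\B_\tau^{\dagger,s}$ with $\phi(x)-x=y$ and $\|x\|_s\leq\|y\|_{ps}$.
\end{lemm}
\begin{proof}
We may assume that $|y|_\infty=1$. The ring $\B_\tau\cap\At$ is $p$-adically complete with separably closed residue field, so it contains a solution $x$. Put $w_k(x)=\max_{j\leq k}|x_j|$. Then $w_k(x)\leq|a|$ if and only if $x\in[a]\At^++p^{k+1}\At$, so $w_k$ is ultrametric. From $\phi(x)=x+y$ we get $w_k(x)^p\leq\max(w_k(x),w_k(y))$, hence $w_k(x)\leq\max(1,w_k(y)^{1/p})$. Therefore
\[
p^{-k}|x_k|^{1/s}\leq\max\Bigl(p^{-k},\ \max_{j\leq k}\,p^{j-k}\cdot p^{-j}|y_j|^{1/ps}\Bigr).
\]
The right-hand side is at most $\|y\|_{ps}$ and tends to $0$.
\end{proof}

\begin{lemm}\label{lemm:invariants}
If $x\in\Bt^{[s;ps]}$ and $\phi(x)=x$, then $x\in\Qp$.
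\end{lemm}
\begin{proof}
For $a\in\{s,ps\}$, let $\delta_a$ be the distance to $\At^{\dagger,a}$ in $\Bt^{[a;a]}$, so that $\delta_{ps}\circ\phi=\delta_s$. For $y\in\Bt^{\dagger,s}$, put $y^-=\sum_{k<0}p^k[y_k]$. Adding an element of $\At$ to $y$ does not change $y^-$, so $\delta_a(y)=|y^-|_a$. If $|y|_{ps}\leq1$, then $|y_k|^{1/ps}\leq1/p$ for $k<0$, which gives $\delta_s(y)\leq\delta_{ps}(y)/p$.

Scale $x$ so that $|x|_{ps}\leq1$, and write $x=\lim y^{(n)}$ with $y^{(n)}\in\Bt^{\dagger,s}$. In the limit we get $\delta_{ps}(x)=\delta_{ps}(\phi(x))=\delta_s(x)\leq\delta_{ps}(x)/p$. Both distances therefore vanish, and $(y^{(n)})^-\to0$ in $\Bt^{[s;ps]}$. So $x$ lies in the closure of $\At^{\dagger,s}$. This ring is complete for $|\cdot|_{[s;ps]}$ by \eqref{eq:convex}, and thus $x\in\At^{\phi=1}=\Zp$.
\end{proof}

\section{Families of representations and the cyclotomic theory}
\label{sec:families}

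\subsection{Coefficients}
Let $S$ be a commutative $\Qp$-Banach algebra. After passing to an equivalent norm, we assume that the norm is submultiplicative, that $|1|=1$, and that its nonzero values lie in $p^\Z$. Let $\O_S$ be the unit ball. Any lift of a basis of $\O_S/p$ is an orthonormal basis of $S$. For a Banach space $W$, it identifies $S\ho W$ with the space of families of elements of $W$ which tend to $0$, with the sup norm. In particular, $S\ho-$ preserves injections and isometric embeddings, and commutes with taking invariants. Lemmas \ref{lemm:AS} and \ref{lemm:invariants} extend to coefficients in $S$, one coordinate at a time. The norm of a matrix is the maximum of the norms of its entries.

\begin{defi}
Let $\Bt_L^{\dagger,s}=(\Bt^{\dagger,s})^{\G_L}$. A family of $(\phi,\tau)$-modules over $S\ho\B_{\tau,K}^{\dagger,s}$ is a finite locally free module $D$ over this ring, together with:
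\begin{enumerate}
\item a $\phi$-semilinear map $D\to(S\ho\B_{\tau,K}^{\dagger,ps})\otimes D$ whose linearization is bijective;
\item a semilinear action of $G_\infty$ on $(S\ho\Bt_L^{\dagger,s})\otimes D$, continuous for the weak topology and commuting with $\phi$, for which $\Gal(L/K_\infty)$ fixes $D$.
\end{enumerate}
\end{defi}

Let $V$ be a family of representations. Choose a basis, so that $V=S^d$ and the action is given by $\rho:\G_K\to\GL_d(S)$. By continuity there is a finite extension $M/K$ with $\rho(\G_M)\subset1+12p\M_d(\O_S)$, that is, such that $V$ is $M$-small. We fix $M$ from now on. If $R$ is a ring of periods, we identify $(S\ho R)\otimes_SV$ with the column vectors $(S\ho R)^d$. There $\phi$ acts on each entry, and $g$ acts on each entry and then multiplies by $\rho(g)$. Whenever we speak of the Galois action on the columns of a matrix, we mean this action.

\subsection{The theorem of Berger and Colmez}
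Let $\tilde\Lambda$ and $\Lambda_n$ be the completions for $|\cdot|_{r_0}$ of $\O_S\otimes\At^{\dagger,r_0}$ and $\O_S\otimes(\At^{\dagger,r_0}\cap\phi^{-n}(\B_M))$.

\begin{theo}[Berger--Colmez]\label{theo:BC}
There are a constant $c$ with $|12p|<c<p^{-1/(p-1)}$ and an integer $n(M)$ such that the following holds for all $n\geq n(M)$ and all $M$-small $V$.
\begin{enumerate}
\item There is an $X\in1+12p\M_d(\tilde\Lambda)$, with $|X-1|_{r_0}<c$, such that $X^{-1}\rho(g)g(X)$ lies in $\GL_d(\Lambda_n)$ for $g\in\G_M$ and equals $1$ for $g\in H_M$.
\item If $X'$ is another such matrix, then $X^{-1}X'\in\GL_d(\Lambda_n)$.
\end{enumerate}
\end{theo}
\begin{proof}
This is the matrix form of \cite[Prop.~4.2.8]{BC08}. In that paper, propositions 3.1.4 and 4.2.1 give the Tate--Sen conditions for $\tilde\Lambda$, proposition 3.2.6 gives (1), and the uniqueness in proposition 3.3.1 gives (2). In the notation used there, $c=p^{-c_3}$.
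\end{proof}

Until the end of \S\ref{sec:annulus}, we fix a number $r$ with $r_0<r<pr_0$, and we put
\[
I=[r;pr],\qquad J=[pr;pr].
\]
The symbol $*$ stands for $I$ or $J$. We also fix $n>n(M)$, large enough for proposition \ref{prop:laurent} and lemma \ref{lemm:etale} to apply to $\B_{\Qp}$ and $\B_M$ at all radii $\geq p^nr$.

\begin{coro}\label{coro:nabla}
There are an open subgroup $\Gamma'\subset\Gamma_M$ and a constant $\kappa\geq1$ with the following property. For every $M$-small $V$ there is $X_0\in\M_d(S\ho\Bt^I)$, with $|X_0-1|_I<1$, such that the modules $D^*=X_0\cdot(S\ho\B^*_{M,n})^d$ satisfy:
\begin{enumerate}
\item $D^*$ is fixed by $H_M$ and stable under $\G_M$, and $\phi(D^I)\subset D^J$;
\item on $\B^*_{M,n}$ and on $D^*$, the operator $\nabla=\lim_{\gamma\to1}(\gamma-1)/\log\chi(\gamma)$ exists and has norm at most $\kappa$, and $\gamma=\exp(\log\chi(\gamma)\cdot\nabla)$ for $\gamma\in\Gamma'$.
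\end{enumerate}
\end{coro}
\begin{proof}
Let $X_0$ be given by theorem \ref{theo:BC} for $n-1$. By \eqref{eq:convex}, $\tilde\Lambda$ maps to $S\ho\Bt^I$, $\Lambda_n$ maps to $S\ho\B^I_{M,n}$, and $|X_0-1|_s<c$ for all $s\geq r_0$. Taking $s=pr_0$, we see that $\phi^{-1}(X_0)$, like $X_0$, satisfies the first part of the theorem for $n$. Hence $X_0\in\phi^{-1}(X_0)\GL_d(\Lambda_n)$. Applying $\phi$ gives $\phi(D^I)\subset D^J$, which proves (1).

Let $\varpi_n=\phi^{-n}(\varpi)$ be the coordinate of $\B^I_{M,n}$. Choose an open subgroup $\Gamma'\simeq\Zp$ which fixes $F'$ and satisfies $|\gamma(\varpi_n)/\varpi_n-1|_I\leq c$ for $\gamma\in\Gamma'$. The $\varpi_n^i$ form an orthogonal basis, so $\gamma-1$ has norm at most $c$ on $\B^*_{M,n}$. The same holds on $D^*$, because the matrix of $\gamma$ in the basis $X_0$ is within $c$ of $1$. Since $c<p^{-1/(p-1)}$, the map $\gamma\mapsto\log\gamma$ is a bounded homomorphism on $\Gamma'$, hence $\Zp$-linear, and $\gamma=\exp(\log\gamma)$. This gives (2), with $\nabla=\log\gamma_0/\log\chi(\gamma_0)$ and $\kappa=|\log\chi(\gamma_0)|^{-1}$ for a generator $\gamma_0$ of $\Gamma'$.
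\end{proof}

The limit formula shows that $\nabla$ is $S$-linear, satisfies the Leibniz rule, and commutes with $\G_M$, with $\phi$ and with restriction from $I$ to $J$.

\section{From the cyclotomic tower to the Kummer tower on an annulus}
\label{sec:annulus}

In this section we turn the basis $X_0$ into a basis adapted to the Kummer extension.

\subsection{A dense subring}
Put $\BB^*=\bigcup_{N,m}\B^*_{\tau,N,m}$. This is a directed union of closed subalgebras of $\Bt^*$. In particular, it is stable under $\exp$ near $0$ and under $\log$ near $1$.

\begin{lemm}\label{lemm:hensel}
\begin{enumerate}
\item The ring $\BB^*$ is dense in $\Bt^*$.
\item Let $x\in\Bt^*$ and $f\in\BB^*[T]$. If $f(x)=0$ and $f'(x)$ is a unit of $\Bt^*$, then $x\in\BB^*$. In particular, an element of $\BB^*$ which is invertible in $\Bt^*$ is invertible in $\BB^*$.
\end{enumerate}
\end{lemm}
\begin{proof}
The Teichmüller lifts span a dense subspace of $\Bt^*$, and $\E_\tau$ is dense in $\Et$. So it suffices to approximate $[x]$ for $x\in\E_\tau^\times$. By proposition \ref{prop:laurent}, $x$ has a lift $a$ in some $\B_{\tau,N}^\dagger$. Write $a=[x](1+py)$, where $y\in\At^{\dagger,s}$ for some $s$. By \eqref{eq:convex}, $|p\phi^{-m}(y)|_I\leq p^{-1/2}$ for $m\gg0$. Therefore
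\[
\phi^{-m}(a)^{p^m}=[x]\bigl(1+p\phi^{-m}(y)\bigr)^{p^m}\longrightarrow[x],
\]
which proves (1).

For (2), use (1) to choose $u\in\BB^*$ with $|1-uf'(x)|_*\leq1/p$, and put $h(y)=y-uf(y)$. Expanding $f$ at $x$ shows that $|h(y)-x|_*\leq|y-x|_*/p$ for all $y$ close enough to $x$. Take such a $y$ in $\BB^*$. Some $\B^*_{\tau,N,m}$ contains $y$, $u$ and the coefficients of $f$. It then contains the iterates of $y$ under $h$, and hence their limit $x$. The last assertion is the case $f=aT-1$.
\end{proof}

\begin{lemm}\label{lemm:t}
We have $t=\lambda b$ with $\lambda\in\BB^I$ and $b\in(\Bt^I)^\times$. Moreover, $t$ is a unit in $\Bt^{[r;r]}$ and in $\Bt^J$.
\end{lemm}
\begin{proof}
The elements $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ and $E([\tilde\pi])$ both generate the kernel of $\theta:\At^+\to\O_{\mathbf C_p}$ \cite{Fon94}. By telescoping, $[\epsilon^{p^j}]-1$ is a unit of $\At^+$ times $([\epsilon^{1/p^j}]-1)\lambda$, where
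\[
\lambda=\prod_{i=1-j}^{j}\phi^i\bigl(E([\tilde\pi])\bigr)\in\BB^I.
\]
Take $j$ large. Then $[\epsilon]-1$ is a unit of $\B_{\Qp}^{\dagger,p^jr}$, so $[\epsilon^{1/p^j}]-1$ is a unit of $\Bt^I$. Also $[\epsilon^{p^j}]$ is close to $1$ in $\Bt^I$, so $p^jt=\log[\epsilon^{p^j}]$ is a unit times $[\epsilon^{p^j}]-1$. This proves the first claim.

We have $E([\tilde\pi])=[\tilde\pi]^{\deg E}+pw$ with $w\in(\At^+)^\times$. In $\Bt^{[s;s]}$ the two summands are units, of norms $p^{-r_0/s}$ and $p^{-1}$, so their sum is a unit if $s\neq r_0$. Since $r\notin p^\Z r_0$, each factor of $\lambda$ is a unit in $\Bt^{[r;r]}$ and in $\Bt^J$.
\end{proof}

We say that $z\in\Bt^*$ is \emph{small} if $|z|_*\leq p^{-2}/\kappa$.

\begin{lemm}\label{lemm:z}
There are a small $z\in\Bt^I$ and a finite extension $N/K$ such that
\[
t\exp(z)\in\BB^I,\qquad\phi(z)-z\in\BB^J,\qquad g(z)=z-\log\chi(g)\quad\text{for }g\in H_{\tau,N}.
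\]
\end{lemm}
\begin{proof}
Choose $b_0\in\BB^I$ so close to $b$ that $y=b_0/b$ satisfies $|y-1|_I\leq p^{-2}/\kappa$, and put $z=\log y$. Then $z$ is small and $t\exp(z)=ty=\lambda b_0\in\BB^I$. By lemmas \ref{lemm:t} and \ref{lemm:hensel}, $ty$ is a unit of $\BB^J$. Hence $\phi(y)/y=\phi(ty)/(pty)$ lies in $\BB^J$, and so does its logarithm $\phi(z)-z$.

Finally, $ty$ is fixed by some $H_{\tau,N}$. The element $t$ is not a zero divisor in $\Bt^I\subset\Bt^{[r;r]}\times\Bt^J$, so $g(y)=\chi(g)^{-1}y$ for $g\in H_{\tau,N}$. Taking logarithms gives the last formula.
\end{proof}

\subsection{The Taylor series}
For a small $w\in\Bt^*$, and for $x$ in $S\ho\B^*_{M,n}$ or in $D^*$, put
\[
\iota_w(x)=\sum_{k\geq0}\frac{w^k}{k!}\nabla^k(x),
\]
which is an element of $S\ho\Bt^*$ or of $(S\ho\Bt^*)^d$. The $k$-th term has norm at most $p^{-k}|x|_*$, so the series converges and $|\iota_w(x)-x|_*\leq|x|_*/p$. For $a\in S\ho\B^*_{M,n}$ and $w'$ small, the Leibniz rule and the binomial formula give
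\begin{equation}\label{eq:taylor}
\iota_w(ax)=\iota_w(a)\,\iota_w(x),\qquad\iota_{w+w'}(x)=\sum_{k\geq0}\frac{(w')^k}{k!}\,\iota_w(\nabla^kx).
\end{equation}
We also have $g(\iota_w(x))=\iota_{g(w)}(gx)$ for $g\in\G_M$ and, when $*=I$, $\phi(\iota_w(x))=\iota_{\phi(w)}(\phi(x))$.

We now fix $z$ as in lemma \ref{lemm:z}. The next lemma is the main point of the proof.

\begin{lemm}\label{lemm:transfer}
There are $N$ and $m$ such that $\iota_z(\B^J_{M,n})\subset\B^J_{\tau,N,m}$.
\end{lemm}
\begin{proof}
The map $\iota_z:\B^J_{M,n}\to\Bt^J$ is a continuous homomorphism of $\Qp$-algebras. Since $\nabla t=t$, we have $\iota_z(t)=t\exp(z)\in\BB^J$. Let $q=[\epsilon^{1/p^n}]$. For $j\gg0$ we have $q^{p^{n+j}}=\exp(p^jt)$, and so
\[
\iota_z(q)^{p^{n+j}}=\exp\bigl(p^j\iota_z(t)\bigr)\in\BB^J.
\]
As $p$ and $\iota_z(q)$ are units, lemma \ref{lemm:hensel} gives $\iota_z(q)\in\BB^J$, and then $\iota_z((q-1)^{-1})\in\BB^J$. The elements $q$ and $(q-1)^{-1}$ generate $\B^J_{\Qp,n}$ topologically, so $\iota_z$ sends this ring into one of the closed subalgebras $\B^J_{\tau,N,m}$.

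By lemma \ref{lemm:etale}, $\B^J_{M,n}$ is topologically generated over $\B^J_{\Qp,n}$ by $\phi^{-n}(\alpha)$. This element is a root of a polynomial over $\B^J_{\Qp,n}$ whose derivative at it is a unit. By lemma \ref{lemm:hensel} again, its image under $\iota_z$ lies in $\BB^J$, and it remains to enlarge $N$ and $m$.
\end{proof}

\begin{theo}\label{theo:annulus}
There are a finite Galois extension $N/K$ and an integer $m_0$ such that the following holds whenever $s=p^mr$ with $m\geq m_0$. For every $M$-small $V$ there is $X\in\M_d(S\ho\Bt^{[s;ps]})$, with $|X-1|_{[s;ps]}<1$, whose columns are fixed by $H_{\tau,N}$, and such that $X^{-1}\phi(X)\in\M_d(S\ho\B_{\tau,N}^{[ps;ps]})$.
\end{theo}
\begin{proof}
Take $N$ and $m_0$ large enough for lemmas \ref{lemm:z} and \ref{lemm:transfer}. Enlarge $N$ so that it is Galois over $K$, contains $M$, and the image of $\G_N$ in $\Gamma_M$ lies in $\Gamma'$. None of these choices involves $S$ or $V$.

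Let $X_1$ be obtained by applying $\iota_z$ to the columns of $X_0$. Then $|X_1-1|_I<1$. Let $g\in H_{\tau,N}$, and put $\ell=\log\chi(g)=z-g(z)$, which is small. For $x\in D^I$, corollary \ref{coro:nabla} and \eqref{eq:taylor} give
\[
g(\iota_z(x))=\iota_{z-\ell}\bigl(\exp(\ell\nabla)x\bigr)=\iota_z(x).
\]
So the columns of $X_1$ are fixed by $H_{\tau,N}$.

The columns of $\phi(X_0)$ lie in $D^J$. We can therefore write $\nabla^k(\phi(X_0))=X_0P_k$, with $P_k\in\M_d(S\ho\B^J_{M,n})$ and $|P_k|_J\leq\kappa^k$. By \eqref{eq:taylor},
\[
\phi(X_1)=\iota_{\phi(z)}(\phi(X_0))=X_1\cdot\sum_{k\geq0}\frac{(\phi(z)-z)^k}{k!}\,\iota_z(P_k).
\]
By the choice of $N$ and $m_0$, every term of the sum has entries in the closed subalgebra $S\ho\B^J_{\tau,N,m}$. The matrix $X=\phi^m(X_1)$ has the required properties.
\end{proof}

\section{A bounded descent}
\label{sec:bounded}

In this section we modify the basis of theorem \ref{theo:annulus} so that it becomes bounded, and we descend from $N$ to $K$. Fix $N$ and $s_0=p^mr$ as in that theorem, with $s_0$ so large that proposition \ref{prop:laurent} and lemma \ref{lemm:etale} apply to $\B_{\tau,N}$ at all radii $\geq s_0$. From now on $I=[s_0;ps_0]$ and $J=[ps_0;ps_0]$, and $F'$ and $\varpi$ are those of $\B_{\tau,N}$.

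\subsection{Removing the positive part of the Frobenius}

\begin{prop}\label{prop:minus}
Let $P\in\M_d(S\ho\B^J_{\tau,N})$ satisfy $|P-1|_J<1$. There is $Y\in\M_d(S\ho\B^I_{\tau,N})$, with $|Y|_I<1$, such that
\[
Q=(1+Y)\,P\,\phi(1+Y)^{-1}
\]
belongs to $\M_d(S\ho\B_{\tau,N}^{\dagger,ps_0})$ and satisfies $\|Q-1\|_{ps_0}<1$.
\end{prop}
\begin{proof}
The elements of $\M_d(S\ho\B^J_{\tau,N})$ are the convergent series $A=\sum_{i\in\Z}A_i\varpi^i$ with $A_i\in\M_d(S\otimes_{\Qp}F')$, and $|A|_J=\sup_i|A_i||\varpi|_J^i$. Put $A^+=\sum_{i>0}A_i\varpi^i$. Let $\beta=|P-1|_J<1$ and $\eta=|\varpi|_{s_0}/|\varpi|_{ps_0}<1$, and let $\mathcal Y$ be the complete metric space of all $Y$ with $Y=Y^+$ and $|Y|_J\leq\beta$.

A series $Y$ with only positive powers of $\varpi$ converges on $I$, and
\[
|Y|_I=|Y|_J,\qquad|\phi(Y)|_J=|Y|_{s_0}\leq\eta\,|Y|_J.
\]
On $\mathcal Y$, the function $G(Y)=P(1+\phi(Y))^{-1}-1$ is therefore bounded by $\beta$ and is $\eta$-Lipschitz. It follows that
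\[
Y\longmapsto-\bigl((1+Y)G(Y)\bigr)^+
\]
is a contraction of $\mathcal Y$, with ratio $\max(\beta,\eta)$. Let $Y$ be its fixed point. Then $Q=1+Y+(1+Y)G(Y)$ satisfies $Q^+=0$ and $|Q-1|_J\leq\beta$. For $i\leq0$ we have $|\varpi^i|_\infty=1\leq|\varpi^i|_J$, so $\|\varpi^i\|_{ps_0}=|\varpi^i|_J$. Hence the series for $Q$ converges for $\|\cdot\|_{ps_0}$, and $\|Q-1\|_{ps_0}\leq\beta$.
\end{proof}

\begin{prop}\label{prop:bounded}
For every $M$-small $V$ there is $U\in\GL_d(S\ho\B_\tau^{\dagger,s_0})$, with $\|U-1\|_{s_0}<1$, whose columns are fixed by $H_{\tau,N}$.
\end{prop}
\begin{proof}
Take $X$ from theorem \ref{theo:annulus}, apply proposition \ref{prop:minus} to $P=X^{-1}\phi(X)$, and put $U=X(1+Y)^{-1}\in\M_d(S\ho\Bt^I)$. Then $|U-1|_I<1$, the columns of $U$ are fixed by $H_{\tau,N}$, and $\phi(U)=UQ$.

We now solve the same equation over $S\ho\B_\tau^{\dagger,s_0}$. Starting from $Z_0=1$, lemma \ref{lemm:AS} and \eqref{eq:convex} give matrices $Z_k$ over this ring with
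\[
\phi(Z_{k+1})-Z_{k+1}=Z_k(Q-1),\qquad\|Z_k\|_{s_0}\leq\|Q-1\|_{ps_0}^k.
\]
Their sum $Z$ satisfies $\|Z-1\|_{s_0}<1$ and $\phi(Z)=ZQ$. The matrix $A=UZ^{-1}$ is fixed by $\phi$, so $A\in\M_d(S)$ by lemma \ref{lemm:invariants}, and $|A-1|<1$. Thus $U=AZ$ has entries in $S\ho\B_\tau^{\dagger,s_0}$ and $\|U-1\|_{s_0}<1$. In particular, $U$ is invertible over this Banach algebra.
\end{proof}

\subsection{Descent to $K$}
For $N'\in\{K,N\}$, we write
\[
R_{N'}^s=S\ho\B_{\tau,N'}^{\dagger,s},\qquad D^{\dagger,s}_{\tau,N'}(V)=\bigl((S\ho\B_\tau^{\dagger,s})\otimes_SV\bigr)^{H_{\tau,N'}}.
\]
Every family is $M$-small for some $M$, and $s_0$ was chosen independently of $S$ and $V$. The following statement is therefore theorem B.

\begin{theo}\label{theo:main}
Let $V$ be an $M$-small family of rank $d$, and let $s\geq s_0$. Then $D_{\tau,K}^{\dagger,s}(V)$ is a family of $(\phi,\tau)$-modules, and:
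\begin{enumerate}
\item $D_{\tau,K}^{\dagger,s}(V)$ is finite projective of rank $d$ over $R^s_K$;
\item the natural map $(S\ho\Bt^{\dagger,s})\otimes_{R_K^s}D_{\tau,K}^{\dagger,s}(V)\to(S\ho\Bt^{\dagger,s})\otimes_SV$ is bijective;
\item for every continuous homomorphism $S\to S'$ of Banach algebras, the natural map $(S'\ho\B_{\tau,K}^{\dagger,s})\otimes_{R^s_K}D_{\tau,K}^{\dagger,s}(V)\to D_{\tau,K}^{\dagger,s}(S'\otimes_SV)$ is bijective.
\end{enumerate}
\end{theo}
\begin{proof}
The columns of the matrix $U$ of proposition \ref{prop:bounded} form an $H_{\tau,N}$-invariant basis of $(S\ho\B_\tau^{\dagger,s})\otimes_SV$. Hence they form a basis of $D^{\dagger,s}_{\tau,N}(V)$ over $(S\ho\B_\tau^{\dagger,s})^{H_{\tau,N}}=R^s_N$.

The finite group $\Delta=H_{\tau,K}/H_{\tau,N}$ acts semilinearly on this free module. By lemma \ref{lemm:etale}, we have $R^s_N=R^s_K[T]/(f)$, where $f=\prod_{g\in\Delta}(T-g(\alpha))$ and the differences of the roots are units. So $R_N^s/R^s_K$ is a finite free Galois extension of rings with group $\Delta$. By Galois descent, $D^{\dagger,s}_{\tau,K}(V)=D^{\dagger,s}_{\tau,N}(V)^\Delta$ is finite projective of rank $d$, and
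\begin{equation}\label{eq:descent}
R^s_N\otimes_{R^s_K}D^{\dagger,s}_{\tau,K}(V)=D^{\dagger,s}_{\tau,N}(V)=U\cdot(R^s_N)^d.
\end{equation}
This proves (1), and also (2) since $U$ is invertible.

The image of $U$ over $S'$ is again invertible with invariant columns, so \eqref{eq:descent} holds for $S'\otimes_SV$ with this matrix. After the faithfully flat extension from $K$ to $N$, the map in (3) thus sends a basis to a basis. This proves (3).

The inclusion and the Frobenius both send $D^{\dagger,s}_{\tau,K}(V)$ to $D^{\dagger,ps}_{\tau,K}(V)$. Their linearizations are bijective, because after extension to $R_N^{ps}$ their matrices are $1$ and $U^{-1}\phi(U)\in\GL_d(R_N^{ps})$. This gives the $\phi$-structure. Finally, $D^{\dagger,s}_{\tau,K}(V)$ is projective and fixed by $\G_L$, so taking $\G_L$-invariants in (2) gives
\[
(S\ho\Bt_L^{\dagger,s})\otimes_{R^s_K}D^{\dagger,s}_{\tau,K}(V)=\bigl((S\ho\Bt^{\dagger,s})\otimes_SV\bigr)^{\G_L}.
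\]
The diagonal action of $\G_K$ is continuous for the weak topology and commutes with $\phi$. It induces the required action of $G_\infty$ on the right-hand side, and $\Gal(L/K_\infty)$ fixes $D^{\dagger,s}_{\tau,K}(V)$ by definition.
\end{proof}

\begin{rema}
For a maximal ideal $\mathfrak m_x$ and $S'=S/\mathfrak m_x$, the source of the map in (3) is the fiber which is written $S/\mathfrak m_x\otimes_SD^{\dagger,s}_{\tau,K}(V)$ in \cite{KP21}. If $\mathfrak m_x$ is finitely generated, for instance if $S$ is affinoid, this fiber is the algebraic tensor product, because $\mathfrak m_xR^s_K=\mathfrak m_x\ho\B^{\dagger,s}_{\tau,K}$ by the open mapping theorem. When this equality fails, the tensor product has to be read as a completed one, even for the trivial family $V=S$.
\end{rema}

\begin{rema}
We have completed the tensor products with the bounded rings for the Banach norm $\|\cdot\|_s$. One may instead complete the integral subrings for $|\cdot|_s$ and then invert $p$. Our rings map to the rings so obtained, compatibly with $\phi$, the Galois action and base change, and the two agree when $S$ is finite over $\Qp$. Extension of scalars therefore gives a family of $(\phi,\tau)$-modules satisfying (1)--(3) for that convention as well. In the same way it gives the family over the Robba ring whose existence is asserted in \cite[Thm.~A]{KP21}.
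\end{rema}

\end{document}
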